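\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\N}{{\mathcal N}}

\begin{document}

\title[Chow's theorem in arbitrary dimension and codimension]
{Chow's theorem for Grassmannians of arbitrary dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine all adjacency preserving maps between Grassmann graphs over division rings.
The maps need not be injective or surjective, and the subspaces may have infinite dimension and infinite codimension.
Up to duality, every such map is a colouring along a tree of cliques, or an extension of scalars followed by
a linear correspondence between certain completions of the spaces.
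The bijective case settles the problem of extending Chow's theorem to subspaces of infinite dimension and codimension,
including closed subspaces of Hilbert spaces.
\end{abstract}

\section{Introduction}
Let $V$ be a right vector space over a division ring $D$.
Fix a left vector space $V^*$ of linear functionals separating the points of $V$,
and call a subspace {\it closed} if it is an intersection of kernels of functionals from $V^*$.
There are two main cases: $V^*$ consists of all functionals, so that every subspace is closed;
or $V$ is a normed space and $V^*$ is its continuous dual.

Two closed subspaces are {\it adjacent} if their intersection is a hyperplane in both.
In the resulting graph, the connected component of $X$ consists of the closed subspaces $Z$ with
$$\dim X/(X\cap Z)=\dim Z/(X\cap Z)<\infty.$$
We call this component the {\it Grassmann graph} of $X$.
If $\dim X=k$ is finite, its vertex set is the usual Grassmannian ${\mathcal G}_k(V)$.
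Chow's theorem \cite{Chow} says that, for finite-dimensional spaces, isomorphisms of non-complete Grassmann graphs come from
semilinear bijections and dualities. We consider two questions about this theorem.

The first is what happens when both the dimension and the codimension of $X$ are infinite.
The graph of all such subspaces is disconnected, and an automorphism can act on different components independently \cite{BH}.
So the question concerns isomorphisms between components.
These extend to isomorphisms or anti-isomorphisms of certain partially ordered sets,
see \cite[Theorem 2.19]{Pankov-book} and the work of Plevnik \cite{Plevnik}.
Pankov and Tyc \cite{PT} obtained a Chow-type theorem for ortho-adjacency in Hilbert spaces.
They record the problem for adjacency as open, and explain in \cite[Section 5]{PT}
why the known arguments do not produce an operator inducing the isomorphism.

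The second question is what remains if the map is only assumed to send adjacent subspaces to adjacent ones.
In finite dimension the answer is known for bijections \cite{Huang}, for isometric embeddings \cite[Chapter 3]{Pankov-emb},
and for endomorphisms over finite fields \cite{HLW}.
The parallel question for rectangular matrices was studied by \v{S}emrl \cite{Semrl}, de Seguins Pazzis and \v{S}emrl \cite{PS},
and Huang and Zhao \cite{HZ}, under additional assumptions on the map or on the division ring.
For Hilbert Grassmannians, Pankov \cite{Pankov} proved that an adjacency preserving transformation of ${\mathcal G}_k(H)$,
$\dim H>2k>2$, is induced by a linear or conjugate-linear isometry if it also preserves orthogonality.

Our main result answers both questions, for arbitrary division rings and arbitrary dimensions.
To our knowledge, it is new even for finite-dimensional spaces.

The proof starts from the idea of \cite{Pankov}.
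There, orthogonality forces certain geodesics to go to geodesics, and consequently stars to go into stars.
One then descends to ${\mathcal G}_1(H)$ and applies the non-bijective Fundamental Theorem of Projective Geometry.
We show that a single quadrangle, that is, a suitable pair of geodesics of length two, can take the place of orthogonality.
In infinite dimension the descent never reaches the projective space.
We therefore apply the Fundamental Theorem to the stars and tops themselves and glue the resulting semilinear maps.
They fit together on a space which is in general larger than $V$.
This space is locally linearly compact in the sense of Lefschetz \cite{Lefschetz} (a Tate space),
and the terminology of lattices is borrowed from that theory \cite{Drinfeld}; none of its results is needed.
Our distinction between regular and non-regular vertices is modelled on the notion of a degenerate map in \cite{Semrl,PS,HZ}.

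\section{Results}
Let $\Gamma$ and $\Gamma'$ be the Grassmann graphs of $X\subset V$ and $X'\subset V'$, over division rings $D$ and $D'$.
We assume that $X$ and $X'$ have dimension and codimension at least $2$; otherwise one of the graphs is complete.
A map $f:\Gamma\to\Gamma'$ is {\it adjacency preserving} if it sends adjacent vertices to adjacent (hence distinct) vertices.
When a map $f$ is given, we take $X'=f(X)$.

\subsection{The completion}
Let $U$ be the space of restrictions to $X$ of the functionals from $V^*$, and let $Y$ be an algebraic complement of $X$ in $V$.
We write $U^{\#}$ for the space of {\it all} linear functionals on $U$, and put
$$\overline X=U^{\#},\qquad E=E(U,Y)=\overline X\oplus Y.$$
Then $X\subset\overline X$ and $V\subset E$. If $\dim X$ is finite, then $E=V$.
For a subspace $M\subset U$, let $M^0$ be its annihilator in $\overline X$.
A subspace $Z\subset E$ is a {\it lattice} if
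$$M^0\subset Z\subset \overline X+N$$
for some finite-dimensional subspaces $M\subset U$ and $N\subset Y$.
Its {\it index} is $\dim Z/M^0-\dim M$.
By Lemma \ref{lem-compl} below, $Z\mapsto Z\cap V$ identifies the lattices of index $0$ with the vertices of $\Gamma$.
We use this identification throughout. The objects $U',Y',\overline{X'},E'$ are defined in the same way from $X'$.

The space $Y^{\#}\oplus U$ is naturally paired with $E$, and it is the space $E(Y,U)$ over the opposite ring $D^{\rm op}$.
Taking annihilators is an inclusion reversing bijection between the lattices of these two spaces,
and it sends $\overline X$ to $Y^{\#}$.
The resulting isomorphism of graphs is called the {\it duality}.

\subsection{Standard maps}
Let $\sigma:D\to D'$ be a unital ring homomorphism. Put
$$U_\sigma=D'\otimes_\sigma U,\qquad Y_\sigma=Y\otimes_\sigma D',\qquad E_\sigma=E(U_\sigma,Y_\sigma).$$
There is a $\sigma$-semilinear map $j:E\to E_\sigma$ given by
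$\langle a\otimes u,jx\rangle=a\sigma(\langle u,x\rangle)$ and $jy=y\otimes 1$.
For finite-dimensional $M$ and $N$, it identifies $(U_\sigma^{\#}+N_\sigma)/M_\sigma^0$
with the extension of scalars of the finite-dimensional space $(\overline X+N)/M^0$.
So every lattice $Z$ of $E$ extends to a lattice $Z_\sigma$ of $E_\sigma$ of the same index.

Consider three $D'$-linear maps
$$P:Y_\sigma\to Y',\qquad Q:U_\sigma\to U',\qquad \Lambda:Y_\sigma\to U_\sigma^{\#},$$
and let $Q^{\#}:\overline{X'}\to U_\sigma^{\#}$ be the adjoint of $Q$. The subspace
\begin{equation}\label{eq-R}
R=\{(Q^{\#}x'-\Lambda y+y,\;x'+Py):\ x'\in\overline{X'},\ y\in Y_\sigma\}\subset E_\sigma\oplus E'
\end{equation}
is called a {\it correspondence}. For a subspace $Z\subset E_\sigma$ we set
$$R(Z)=\{w: (v,w)\in R\mbox{ for some }v\in Z\}.$$
Let $\dom R$ be the projection of $R$ to $E_\sigma$, and let $\ker R=\{v:(v,0)\in R\}$.
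We say that $R$ is {\it admissible} if
$$A_\sigma+\dom R=E_\sigma\quad\mbox{and}\quad B_\sigma\cap\ker R=0$$
for all lattices $A$ of index $-1$ and $B$ of index $1$ in $E$.
A map $f$ is {\it standard} if $f(Z)=R(Z_\sigma)$ for some $\sigma$ and some admissible correspondence $R$.

In finite dimension this means the following. One extends scalars, intersects with $\dom R$, factors out $\ker R$,
and identifies $\dom R/\ker R$ with a subquotient of $V'$.

\subsection{Tree colourings}
We call $f$ a {\it tree colouring} if there are a tree ${\mathcal T}$, a maximal clique $K_\tau$ of $\Gamma'$ for each node $\tau$,
and a subtree ${\mathcal T}_Z$ for each vertex $Z$ of $\Gamma$ such that:
\begin{enumerate}
\item[(T1)] $f(Z)\in K_\tau$ for every $\tau\in{\mathcal T}_Z$;
\item[(T2)] if $Z,W$ are adjacent, then ${\mathcal T}_Z\cap{\mathcal T}_W\ne\emptyset$ and $f(Z)\ne f(W)$.
\end{enumerate}
If ${\mathcal T}$ has one node, this is an ordinary proper colouring of $\Gamma$ by the elements of a clique.

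\subsection{Main statements}

\begin{theorem}\label{th1}
A map $f:\Gamma\to\Gamma'$ is adjacency preserving if and only if it is a tree colouring,
or $f$ is standard, or the composition of $f$ with the duality of $\Gamma'$ is standard.
\end{theorem}

A {\it quadrangle} is an induced cycle of length four.

\begin{cor}\label{cor-quad}
If an adjacency preserving map sends at least one quadrangle onto a quadrangle, then it is standard up to duality.
\end{cor}

\begin{rem}{\rm
Neither class in Theorem \ref{th1} reduces to the familiar examples.

(a) Take a hyperplane $H\subset{\mathbb R}^n$ containing no non-zero rational vector,
and a $1$-dimensional subspace $K\subset H$ lying in no rational hyperplane.
For $3\le k\le n-3$, the map
$$Z\mapsto\bigl(((Z\otimes{\mathbb R})\cap H)+K\bigr)/K$$
from ${\mathcal G}_k({\mathbb Q}^n)$ to ${\mathcal G}_{k-1}(H/K)$ is standard.
It lowers both the dimension and the codimension.

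(b) Suppose that $D'$ is infinite and at least as large as $\Gamma$.
Take maximal cliques $K_0,K_1,\dots$ of $\Gamma'$, alternately stars and tops (see Section 3),
such that $\ell_i=K_i\cap K_{i+1}$ are lines and $\ell_i\ne\ell_{i+1}$.
Send the vertices at distance $i$ from $X$ injectively into $\ell_i\setminus\ell_{i+1}$.
This is a tree colouring whose image is not a clique.
}\end{rem}

Now we turn to isomorphisms. Let $\sigma:D\to D'$ be an isomorphism, let $p:Y\to Y'$ and $q:U\to U'$ be $\sigma$-semilinear bijections,
and let $r:Y\to\overline{X'}$ be any $\sigma$-semilinear map.
Define $s:\overline X\to\overline{X'}$ by $\langle qu,sx\rangle=\sigma(\langle u,x\rangle)$, and put
\begin{equation}\label{eq-L}
L(x+y)=s(x)+r(y)+p(y),\qquad x\in\overline X,\ y\in Y.
\end{equation}

\begin{theorem}\label{th2}
Every map \eqref{eq-L} induces an isomorphism $Z\mapsto L(Z)$ of $\Gamma$ onto $\Gamma'$.
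Conversely, every isomorphism of $\Gamma$ onto $\Gamma'$ which sends stars to stars has this form.
Every other isomorphism has this form after composition with the duality.
\end{theorem}

An automorphism of a disconnected graph is a permutation of the components together with an arbitrary isomorphism of each component onto its image.
So Theorem \ref{th2} and the next statement describe all automorphisms of the graph of subspaces of infinite dimension and codimension.

\begin{cor}\label{cor-class}
The graphs $\Gamma$ and $\Gamma'$ are isomorphic if and only if
$$D\cong D',\quad \dim U=\dim U',\quad \dim Y=\dim Y',$$
or $D^{\rm op}\cong D'$, $\dim U=\dim Y'$ and $\dim Y=\dim U'$.
In particular, the Grassmann graphs of closed subspaces of infinite dimension and codimension
in separable complex Banach spaces are all isomorphic.
\end{cor}

The completion cannot be avoided, even for Hilbert spaces.

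\begin{prop}\label{prop-ind}
The isomorphism defined by \eqref{eq-L} is induced by a semilinear bijection $V\to V'$ if and only if $L(V)=V'$.
If $X$ is infinite-dimensional, then in both main cases $\Gamma$ has an automorphism which sends stars to stars
and is not induced by any semilinear bijection of $V$, bounded or not.
\end{prop}

The classical conclusion returns under a mild continuity assumption.
Closed subspaces of a Hilbert space carry the gap metric, that is, the norm distance between their orthogonal projections.

\begin{prop}\label{prop-cont}
Let $V=V'=H$ be a complex Hilbert space, and let $f:\Gamma\to\Gamma'$ be an isomorphism
which is continuous on each maximal clique containing $X$.
Then $f$, or its composition with the orthocomplementation, is induced by an invertible bounded linear or conjugate-linear operator on $H$.
\end{prop}

\section{Grassmann graph}

\begin{lemma}\label{lem-compl}
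The map $Z\mapsto Z\cap V$ is a bijection from the lattices of $E$ onto the closed subspaces of $V$
whose intersection with $X$ has finite codimension in both. It preserves inclusions and finite codimensions.
\end{lemma}

\begin{proof}
The functionals from $V^*$ vanishing on a closed subspace $C$ separate the points of $V/C$.
Hence they restrict onto the full dual of each finite-dimensional subspace of $V/C$.
It follows that the sum of a closed subspace and a finite-dimensional one is closed.
Also, a closed subspace of finite codimension in $X$ is the common kernel of finitely many elements of $U$.
So the closed subspaces in question are exactly those lying between $M^0\cap X$ and $X+N$ for some finite-dimensional $M$ and $N$.
Since evaluation maps $X$ onto $M^{\#}$, the inclusion $V\subset E$ induces an isomorphism
$$(X+N)/(M^0\cap X)\to(\overline X+N)/M^0.$$
These isomorphisms are compatible as $M$ and $N$ grow.
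\end{proof}

For lattices $A$ of index $-1$ and $B$ of index $1$, the {\it star} $[A\rangle$ consists of the vertices containing $A$,
and the {\it top} $\langle B]$ consists of the vertices contained in $B$.
If $A\subset B$, then $[A\rangle\cap\langle B]$ is a {\it line}.
Stars and tops, with their lines, are projective spaces of dimension at least $2$.
The duality interchanges stars and tops.
We write $\N(Z)$ for the set of vertices adjacent to $Z$.

Any finite set of lattices lies between some $M^0$ and $\overline X+N$.
So the following standard facts carry over from finite dimension (see \cite{Pankov-emb,Pankov-book}).
\begin{enumerate}
\item[(G1)] The distance between two vertices is $d(Z,W)=\dim Z/(Z\cap W)$.
\item[(G2)] Two adjacent vertices lie in exactly one star, one top and one line.
A vertex at distance at most $1$ from both belongs to this star or to this top.
The maximal cliques are the stars and the tops.
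\item[(G3)] Distinct $W_1,W_2\in\N(Z)$ are adjacent if and only if $W_1\cap Z=W_2\cap Z$ or $W_1+Z=W_2+Z$.
\item[(G4)] If $d(Z,W)=2$, then $G\mapsto(G\cap Z,G+Z)$ is a bijection of $\N(Z)\cap\N(W)$ onto a product $I\times J$ with $|I|,|J|\ge3$.
\end{enumerate}
A {\it grid} is a product $I\times J$ with $|I|,|J|\ge 3$ in which two elements are adjacent if they agree in exactly one coordinate.
By (G3) and (G4), the set $\N(Z)\cap\N(W)$ is a grid. We call it the grid of $(Z,W)$.

\begin{lemma}\label{lem-grid}
Suppose that an adjacency preserving map between grids has image not contained in one row or one column.
Then, up to interchanging the coordinates of the target, it is the product of two injections.
\end{lemma}

\begin{proof}
Each row and each column goes injectively into a row or a column.
Call it {\it horizontal} in the first case and {\it vertical} in the second.
Suppose that one row goes into the row $\{a\}\times J'$ and another goes into the column $I'\times\{b\}$.
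A horizontal column meets the first of these rows, so it goes into $\{a\}\times J'$.
Its intersection with the second row then goes to $(a,b)$.
Hence at most one column is horizontal. Similarly, at most one is vertical.
This is impossible, since there are at least three columns.

So all rows are of one kind, and likewise all columns are of one kind.
If the two kinds coincide, the image lies in one row or one column.
Otherwise the map is a product, and the factors are injective.
\end{proof}

\begin{lemma}\label{lem-sc}
Every closed walk in $\Gamma$ can be contracted by deleting backtracks and replacing one side of a triangle by the other two, or conversely.
\end{lemma}

\begin{proof}
Let the walk start at $Z$, and let $m\ge1$ be the largest distance from $Z$ to its vertices.

Any two adjacent vertices $W_1,W_2$ at distance $m$ from $Z$ have a common neighbour at distance $m-1$.
If $W_1\cap Z=W_2\cap Z$, take $(W_1\cap W_2)+zD$ with $z\in Z\setminus W_1$.
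Otherwise, take a hyperplane of $W_1+W_2$ containing $(W_1\cap Z)+(W_2\cap Z)$.
So we may assume that no two consecutive vertices of the walk are at distance $m$.

If $d(Z,W)=m$, then the neighbours of $W$ at distance $m-1$ are the subspaces $A+zD$,
where $A$ is a hyperplane of $W$ containing $W\cap Z$ and $z\in Z\setminus W$.
Two of them with the same $A$ or the same $z$ are adjacent or equal, so they form a connected graph.
Thus each visit to $W$ can be replaced by a walk in this graph.
This decreases $m$, and we conclude by induction.
\end{proof}

We will use coordinates on $\N(Z)$.
Let $U_Z$ be the left vector space of linear functionals on $Z$ whose kernels are lattices,
and choose a complement $Y_Z$ of $Z$ in $E$.
For $Z=\overline X$ we have $U_Z=U$, and we choose $Y_Z=Y$.
For $\xi\in U_Z$, $t\in D$ and $y\in Y_Z$, put
$$[\xi,t,y]=\{z+yb:\ z\in Z,\ b\in D,\ \xi(z)=tb\}.$$
If $y=0$, this subspace is contained in $Z$. If $\xi=0$, it contains $Z$.
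For non-zero $\xi$ and $y$ it is a neighbour of $Z$, and every neighbour arises in this way.
The only identifications between such triples are
$$[\xi,t,y]=[a\xi,atb,yb],\qquad a,b\in D\setminus\{0\}.$$
For fixed $\xi\neq0$, the pairs $(t,y)$ are homogeneous coordinates on the star $[\ker\xi\rangle$,
which is the projective space of the right vector space $D\oplus Y_Z$.
For fixed $y\ne0$, the pairs $(t,\xi)$ are homogeneous coordinates on the top $\langle Z+yD]$,
which is the projective space of the left vector space $D\oplus U_Z$.
In both cases $(1,0)$ represents $Z$.

\section{Semilinear maps and correspondences}
We need the Fundamental Theorem of Projective Geometry in the form due to Faure--Fr\"olicher \cite{FF} and Havlicek \cite{Havlicek}.

\begin{fact}
Let $g$ be an injective map between the projective spaces of two vector spaces over division rings.
If $g$ sends lines into lines and its image is not contained in a line, then $g$ is induced by an injective semilinear map.
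\end{fact}

We also use the corresponding uniqueness statement.
If two injective semilinear maps $l_1,l_2$ induce the same non-constant map of projective spaces, then $l_2=l_1c$ for a scalar $c$.
Indeed, write $l_2(v)=l_1(v)c(v)$. Additivity gives $c(v)=c(w)$ whenever $l_1(v)$ and $l_1(w)$ are independent.
Any two non-zero vectors can be compared in this way, either directly or through a third vector.

Let $R$ be the correspondence \eqref{eq-R}.
If $M^0\subset Z\subset U_\sigma^{\#}+N$ for finite-dimensional $M\subset U_\sigma$ and $N\subset Y_\sigma$, then
$$(QM)^0\subset R(Z)\subset\overline{X'}+PN.$$
So $R$ sends lattices to lattices. Moreover, $R(U_\sigma^{\#})=\overline{X'}$.
For lattices $A\subset B$ of $E_\sigma$ we have $R(A)\subset R(B)$ and
\begin{equation}\label{eq-codim}
\dim R(B)/R(A)\le\dim B/A.
\end{equation}

\begin{lemma}\label{lem-adm}
If $R$ is admissible, then $Z\mapsto R(Z_\sigma)$ is an adjacency preserving map of $\Gamma$ to $\Gamma'$.
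\end{lemma}

\begin{proof}
Let $A\subset B$ be lattices of $E$ of indices $-1$ and $1$.
Since $A_\sigma+\dom R=E_\sigma$, every class in $B_\sigma/A_\sigma$ has a representative in $\dom R$.
Thus $R$ induces a linear surjection
$$B_\sigma/A_\sigma\to R(B_\sigma)/R(A_\sigma).$$
It is injective because $B_\sigma\cap\ker R=0$.
So distinct vertices of the line $[A\rangle\cap\langle B]$ go to adjacent lattices.
All images have index $0$, since $\Gamma$ is connected and $\overline X$ goes to $\overline{X'}$.
\end{proof}

Let $Z$ and $Z'$ be vertices of $\Gamma$ and $\Gamma'$.
A {\it datum} at $(Z,Z')$ is a quadruple $(\sigma,p,q,\lambda)$ of the following kind:
$\sigma:D\to D'$ is a unital homomorphism, $p:Y_Z\to Y_{Z'}$ and $q:U_Z\to U_{Z'}$ are $\sigma$-semilinear,
and $\lambda:U_Z\times Y_Z\to D'$ is biadditive with
$\lambda(a\xi,yb)=\sigma(a)\lambda(\xi,y)\sigma(b)$.
A datum defines the following map on $\N(Z)$:
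\begin{equation}\label{eq-loc}
[\xi,t,y]\mapsto[q\xi,\ \sigma(t)+\lambda(\xi,y),\ py].
\end{equation}
For non-zero $c\in D'$, the {\it rescaled} datum $(c^{-1}\sigma c,\,pc,\,c^{-1}q,\,c^{-1}\lambda c)$ defines the same map.

We say that $R$ is {\it transversal} at $Z$ if $Z_\sigma+\dom R=E_\sigma$ and $Z_\sigma\cap\ker R=0$.

\begin{lemma}\label{lem-Rloc}
Suppose that $R$ is transversal at $Z$ and that $Z'=R(Z_\sigma)$ has index $0$.
Then the map $W\mapsto R(W_\sigma)$ is given on $\N(Z)$ by a datum $(\sigma,p,q,\lambda)$. For non-zero $\xi$ and $y$,
$$q\xi\ne0\iff(\ker\xi)_\sigma+\dom R=E_\sigma,\qquad py\ne0\iff(Z+yD)_\sigma\cap\ker R=0.$$
\end{lemma}

\begin{proof}
Let $F$ be the span of $j(Y_Z)$, so that $E_\sigma=Z_\sigma\oplus F$.
By transversality, for each $z'\in Z'$ there is a unique $\Psi z'\in Z_\sigma$ with $(\Psi z',z')\in R$.

For $v\in F$, the space $R$ contains a pair whose first component lies in $v+Z_\sigma$.
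Subtracting a suitable pair $(\Psi z',z')$, we obtain a pair
$$(v-\Omega v,\Pi v)\in R,\qquad \Omega v\in Z_\sigma,\ \ \Pi v\in Y_{Z'}.$$
It is unique. Indeed, if $(z,y')\in R$ with $z\in Z_\sigma$ and $y'\in Y_{Z'}$, then $y'\in Z'\cap Y_{Z'}=0$, and hence $z=0$.
So $\Psi,\Omega,\Pi$ are linear and
\begin{equation}\label{eq-RZ}
R=\{(\Psi z'-\Omega v+v,\ z'+\Pi v):\ z'\in Z',\ v\in F\}.
\end{equation}

Every $\xi\in U_Z$ extends to a functional $\xi_\sigma$ on $Z_\sigma$ with kernel $(\ker\xi)_\sigma$
such that $\xi_\sigma j=\sigma\xi$ on $Z$. Put
$$q\xi=\xi_\sigma\Psi,\qquad py=\Pi jy,\qquad\lambda(\xi,y)=\xi_\sigma(\Omega jy).$$
The kernel of $q\xi$ is the lattice $R((\ker\xi)_\sigma)$, so $q\xi\in U_{Z'}$. Thus we have a datum.
The extension of $[\xi,t,y]$ consists of the vectors $z+j(y)b$ with $z\in Z_\sigma$, $b\in D'$ and $\xi_\sigma(z)=\sigma(t)b$.
By \eqref{eq-RZ}, its image under $R$ consists of the vectors $z'+(py)b$ with
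$$(q\xi)(z')=(\sigma(t)+\lambda(\xi,y))b.$$
This is \eqref{eq-loc}.
The two equivalences follow from the equalities
$$\dom R=\Psi Z'+\{v-\Omega v:v\in F\},\qquad\ker R=\{v-\Omega v:v\in\ker\Pi\}.\qedhere$$
\end{proof}

Every correspondence is transversal at $\overline X$. At this vertex $\Psi=Q^{\#}$, $\Omega=\Lambda$ and $\Pi=P$, so
\begin{equation}\label{eq-base}
py=P(y\otimes1),\qquad qu=Q(1\otimes u),\qquad\lambda(u,y)=\langle1\otimes u,\Lambda(y\otimes1)\rangle.
\end{equation}
Conversely, every datum at $(\overline X,\overline{X'})$ determines $P,Q,\Lambda$ by \eqref{eq-base} and linearity.

\section{Proof of Theorem \ref{th1} and Corollary \ref{cor-quad}}
Tree colourings preserve adjacency by (T1) and (T2), and standard maps do so by Lemma \ref{lem-adm}.
From now on, let $f$ be an arbitrary adjacency preserving map.
A vertex $Z$ is called {\it regular} if $f(\N(Z))$ is not contained in the union of a star and a top passing through $f(Z)$.

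\subsection{No vertex is regular}
We show that $f$ is a tree colouring.
Let ${\mathcal K}$ be the bipartite graph whose nodes are the stars and tops of $\Gamma'$,
a star and a top being joined if they meet in a line.
For adjacent $Z,W$, let $e(Z,W)$ be the edge of ${\mathcal K}$ joining the star and the top which contain $f(Z)$ and $f(W)$.

For each $Z$, choose a star and a top through $f(Z)$ whose union contains $f(\N(Z))$.
They form an edge $e_Z$ of ${\mathcal K}$, and each edge $e(Z,W)$ has an endpoint in common with $e_Z$.
Since ${\mathcal K}$ is bipartite, the edge $e_Z$ and all edges $e(Z,W)$ form a tree $\Theta_Z$.
Every node of $\Theta_Z$ is a clique containing $f(Z)$.

All the trees $\Theta_Z$ lie in one connected component of ${\mathcal K}$.
Let ${\mathcal T}$ be the universal cover of this component, and let $K_\tau$ be the clique under the node $\tau$.
A lift of $\Theta_Z$ to ${\mathcal T}$ is determined by the lift of any one of its nodes.
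If $Z,W$ are adjacent, then each lift of $\Theta_Z$ shares a lift of $e(Z,W)$ with exactly one lift of $\Theta_W$.
So lifts can be transported along walks in $\Gamma$.

The image of a triangle of $\Gamma$ lies in a maximal clique $K$,
and $K$ is an endpoint of all three corresponding edges of ${\mathcal K}$.
Transport around the triangle keeps the lift of $K$ fixed, so it is trivial.
By Lemma \ref{lem-sc}, transport around every closed walk is trivial.
Fix a lift of $\Theta_{\overline X}$ and transport it to all vertices.
The resulting subtrees ${\mathcal T}_Z$ satisfy (T1) and (T2).

\subsection{There is a regular vertex}
For a vertex $Z$ and $W\in\N(Z)$, put
$$\alpha(W)=f(W)\cap f(Z),\qquad\beta(W)=f(W)+f(Z).$$
Call $Z$ {\it direct} if $\alpha(W)$ is a non-constant function of $W\cap Z$ alone
and $\beta(W)$ is a non-constant function of $W+Z$ alone.
In this case, every star through $Z$ goes into a star but not into a top,
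and every top through $Z$ goes into a top but not into a star.

\begin{lemma}\label{lem-reg}
A regular vertex is direct either for $f$ or for the composition of $f$ with the duality.
\end{lemma}

\begin{proof}
Let $Z$ be regular. We consider the maximal cliques through $Z$, with $Z$ removed.
By (G2), on each of them at least one of $\alpha,\beta$ is constant.

Suppose that $\alpha$ has the constant value $A'$ on some star, and $\beta$ has the constant value $B'$ on some star (possibly the same one).
Each top meets both stars. Hence on each top either $\alpha$ is identically $A'$ or $\beta$ is identically $B'$.
Then $f(\N(Z))\subset[A'\rangle\cup\langle B']$, contrary to regularity.

So one of the two functions is constant on every star, and the other is constant on no star.
The same holds for tops.
If one function were constant on every star and on every top, it would be constant on $\N(Z)$, again contrary to regularity.
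The two remaining possibilities are those in the statement.
\end{proof}

Composing $f$ with the duality if necessary, we assume that some vertex is direct.

\begin{lemma}\label{lem-prod}
Let $Z$ be direct, and let $W_1,W_2\in\N(Z)$ satisfy $\alpha(W_1)\ne\alpha(W_2)$ and $\beta(W_1)\ne\beta(W_2)$.
Then $d(W_1,W_2)=d(f(W_1),f(W_2))=2$, and $f$ maps the grid of $(W_1,W_2)$ to the grid of $(f(W_1),f(W_2))$
by a product of two injections.
\end{lemma}

\begin{proof}
The distances are given by (G3), so $f$ maps the first grid to the second. The first grid contains $Z$.
Its row through $Z$ lies in the star containing $Z$ and $W_1$.
This star goes into the star containing $f(Z)$ and $f(W_1)$, so the row goes injectively into a row.
In the same way, the column through $Z$ goes injectively into a column.
Now apply Lemma \ref{lem-grid}.
\end{proof}

\begin{lemma}\label{lem-direct}
Every vertex is direct.
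\end{lemma}

\begin{proof}
Since $\Gamma$ is connected, it suffices to consider a neighbour $W_1$ of a direct vertex $Z$.
The subspaces $W\cap Z$ and $W+Z$ can be prescribed independently for $W\in\N(Z)$.
So there is $W_2$ as in Lemma \ref{lem-prod}.
By that lemma, $f(\N(W_1))$ contains elements realizing all combinations of
three different intersections with $f(W_1)$ and three different sums with $f(W_1)$.
Hence $W_1$ is regular.
The star containing $Z$ and $W_1$ does not go into a top, so $W_1$ is direct by Lemma \ref{lem-reg}.
\end{proof}

Thus all stars go into stars and all tops go into tops. Consequently, lines go into lines.
The restriction of $f$ to a star or a top is injective, and its image is not contained in a line.
So Fact 1 applies to each of these restrictions.

\begin{lemma}\label{lem-floc}
For every vertex $Z$, the restriction of $f$ to $\N(Z)$ is given by a datum at $(Z,f(Z))$.
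\end{lemma}

\begin{proof}
Put $Z'=f(Z)$. Fix a non-zero $\xi\in U_Z$, and let $[\ker\xi'\rangle$ be the star containing the image of $[\ker\xi\rangle$.
By Fact 1, $f$ is induced on $[\ker\xi\rangle$ by an injective semilinear map $D\oplus Y_Z\to D'\oplus Y_{Z'}$.
Since $Z$ goes to $Z'$, this map has the form
$$(t,y)\mapsto(c\,\sigma_\xi(t)+\lambda_\xi(y),\ p_\xi y),\qquad c\ne0,$$
where $\lambda_\xi$ and $p_\xi$ are $\sigma_\xi$-semilinear.

The map $p_\xi$ is injective, because no neighbour of $Z$ goes to $Z'$.
It induces the non-constant map $\beta$, which does not depend on $\xi$.
By the uniqueness statement, we can multiply our semilinear maps by scalars so that $p_\xi=p$, and hence $\sigma_\xi=\sigma$, for all $\xi$.
Replacing $\xi'$ by $c^{-1}\xi'$, we can also assume that $c=1$.
Write $q\xi$ for the resulting $\xi'$, and $\lambda(\xi,y)$ for $\lambda_\xi(y)$.
Then $f$ is given by \eqref{eq-loc}.
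It remains to check semilinearity in $\xi$, with the convention $q0=0$ and $\lambda(0,y)=0$.

Fix $y\ne0$. By Fact 1, the restriction of $f$ to $\langle Z+yD]$, as a map to $\langle Z'+(py)D']$,
is induced by an injective $\rho$-semilinear map of left vector spaces
$$(t,\xi)\mapsto(\rho(t)d+\mu(\xi),\ q_0\xi),\qquad d\ne0.$$
Compare this with \eqref{eq-loc}. For each $\xi\ne0$ there is a scalar $a$ such that $q\xi=a\,q_0\xi$ and
$$\sigma(t)+\lambda(\xi,y)=a(\rho(t)d+\mu(\xi))\quad\mbox{for all }t\in D.$$
The values $t=0$ and $t=1$ give $a=d^{-1}$.
Therefore $\sigma=d^{-1}\rho d$, and both $q=d^{-1}q_0$ and $\lambda(\cdot,y)=d^{-1}\mu$ are $\sigma$-semilinear.
\end{proof}

Apply Lemma \ref{lem-floc} at $\overline X$, and let $R$ be the correspondence obtained from this datum by \eqref{eq-base}.
Put $g(W)=R(W_\sigma)$ for every lattice $W$ of $E$.
Call a vertex $Z$ {\it good} if $R$ is transversal at $Z$ and $f=g$ on $\{Z\}\cup\N(Z)$.
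By construction, $\overline X$ is good.

If $Z$ is good, then $g$ sends the neighbours of $Z$ to neighbours of $f(Z)$.
So the maps $p$ and $q$ from Lemma \ref{lem-Rloc} are injective, and that lemma gives
\begin{equation}\label{eq-adm}
A_\sigma+\dom R=E_\sigma,\qquad B_\sigma\cap\ker R=0
\end{equation}
for all lattices $A\subset Z\subset B$ of indices $-1$ and $1$.

\begin{lemma}\label{lem-good}
Every neighbour of a good vertex is good.
\end{lemma}

\begin{proof}
Let $Z$ be good and $Z_1\in\N(Z)$.
We have $f(Z_1)=g(Z_1)$, and \eqref{eq-adm} with $A=Z\cap Z_1$ and $B=Z+Z_1$ shows that $R$ is transversal at $Z_1$.
By Lemmas \ref{lem-Rloc} and \ref{lem-floc}, the maps $g$ and $f$ are given on $\N(Z_1)$ by data
$(\sigma,p,q,\lambda)$ and $(\sigma_1,p_1,q_1,\lambda_1)$, respectively.
Write $Z=[\xi_0,t_0,y_0]$ in the coordinates at $Z_1$.

The maps $f$ and $g$ agree on the star and on the top containing $Z$ and $Z_1$,
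that is, on all $[\xi_0,t,y]$ and all $[\xi,t,y_0]$.
Agreement on the star shows that $p$ is injective and induces the same non-constant map as $p_1$.
After rescaling the datum of $f$, we have $p_1=p$ and $\sigma_1=\sigma$.
Agreement on the top shows that, for each $\xi\ne0$, there is a scalar $a$ with $q_1\xi=a\,q\xi$ and
$$\sigma(t)+\lambda_1(\xi,y_0)=a(\sigma(t)+\lambda(\xi,y_0))\quad\mbox{for all }t\in D.$$
Hence $a=1$ and $q_1=q$.
In particular, for every $W\in\N(Z_1)$, the subspaces $f(W)$ and $g(W)$ are vertices on one line through $f(Z_1)$.

Now let $W=[\xi,t,y]$, where
\begin{equation}\label{eq-gen}
q\xi\notin D'(q\xi_0),\qquad py\notin(py_0)D'.
\end{equation}
Apply Lemma \ref{lem-prod} to the direct vertex $Z_1$ and its neighbours $Z,W$.
In the grid of $(Z,W)$, choose a vertex $G$ outside the row and the column of $Z_1$. Then
$$d(f(G),f(Z_1))=2.$$
Since $G\in\N(Z)$, we have $g(G)=f(G)$.
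The vertex $f(G)$ is adjacent to $f(W)$.
By \eqref{eq-codim}, the lattice $g(G\cap W)$ has codimension at most $1$ in both $g(G)$ and $g(W)$,
so $f(G)$ is also at distance at most $1$ from $g(W)$.
If $f(W)\ne g(W)$, then by (G2) the vertex $f(G)$ lies in a clique containing the line through $f(W)$ and $g(W)$.
This line contains $f(Z_1)$, and we get a contradiction.
Thus $f(W)=g(W)$.

We have shown that the biadditive map $\lambda-\lambda_1$ vanishes on all pairs satisfying \eqref{eq-gen}.
Since $Z_1$ is direct, the conditions \eqref{eq-gen} define the complements of proper subspaces of $U_{Z_1}$ and $Y_{Z_1}$.
The complement of a proper subspace generates the additive group of the space.
Therefore $\lambda=\lambda_1$, and $f=g$ on $\N(Z_1)$.
\end{proof}

By connectedness, all vertices are good. So $f=g$, and $R$ is admissible by \eqref{eq-adm}.
Theorem \ref{th1} is proved.

\subsection{Proof of Corollary \ref{cor-quad}}
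Let $f$ be a tree colouring, and let $Z_1,Z_2,Z_3,Z_4$ be the consecutive vertices of a quadrangle.
If the subtrees ${\mathcal T}_{Z_1}$ and ${\mathcal T}_{Z_3}$ are disjoint,
then the shortest path between them lies in both ${\mathcal T}_{Z_2}$ and ${\mathcal T}_{Z_4}$.
So the subtrees of some two opposite vertices meet, and the images of these vertices lie in one clique.
Hence a tree colouring sends no quadrangle onto a quadrangle, and Theorem \ref{th1} gives the statement.

\section{Proof of Theorem \ref{th2} and its consequences}

\subsection{Proof of Theorem \ref{th2} and Corollary \ref{cor-class}}
The map \eqref{eq-L} is a semilinear bijection with
$$L(M^0)=(qM)^0,\qquad L(\overline X+N)=\overline{X'}+pN.$$
So it gives an index preserving bijection between the lattices, and hence an isomorphism of the graphs.

Conversely, an isomorphism $f$ sends quadrangles onto quadrangles.
By Corollary \ref{cor-quad}, we may assume that $f$ is standard, after composing with the duality if necessary.
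A standard isomorphism sends stars to stars, so the duality is needed exactly when $f$ does not.

Let $(\sigma,p,q,\lambda)$ be the datum \eqref{eq-base}. The maps $p$ and $q$ are injective.
Each line through $\overline X$ goes onto a line, so \eqref{eq-loc} shows that $\sigma$ is surjective.
Since $\N(\overline X)$ goes onto $\N(\overline{X'})$, the maps $p$ and $q$ are then surjective too.
Thus $j$, $P$ and $Q$ are bijective, and $Z_\sigma=j(Z)$ for every lattice $Z$.
By \eqref{eq-R}, the pair $(jv,w)$ belongs to $R$ if and only if $w=Lv$, where $L$ is the map \eqref{eq-L} with
$$s=(Q^{\#})^{-1}j,\qquad r=(Q^{\#})^{-1}\Lambda j.$$
This proves Theorem \ref{th2}. For later use, note that
\begin{equation}\label{eq-r}
\langle qu,r(y)\rangle=\lambda(u,y).
\end{equation}

The first assertion of Corollary \ref{cor-class} is immediate from Theorem \ref{th2}.
In the setting of the second assertion, $U\cong X^*$ and $Y\cong V/X$ are infinite-dimensional Banach spaces of cardinality $2^{\aleph_0}$.
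Every such space has algebraic dimension $2^{\aleph_0}$.

\subsection{Proof of Proposition \ref{prop-ind}}
If $L(V)=V'$, then $L(Z)\cap V'=L(Z\cap V)$ for every lattice $Z$. So the restriction of $L$ to $V$ induces the isomorphism.

For the converse, we first note that for independent $v,w\in E$ there is a lattice of index $0$ containing $v$ but not $w$.
Indeed, choose non-zero $M$ and $N$ such that $v,w$ lie in $\overline X+N$ and are independent modulo $M^0$.
Then take a subspace of dimension $\dim M$ in $(\overline X+N)/M^0$ containing the class of $v$ but not that of $w$.

Suppose that a semilinear bijection $\Phi:V\to V'$ induces the isomorphism, and let $v\in V$ be non-zero.
If a lattice $Z$ of index $0$ contains $v$, then $\Phi v\in L(Z)$.
By the preceding remark, $L^{-1}\Phi v$ is a non-zero multiple of $v$. Hence $L(V)=\Phi(V)=V'$.

Now let $X$ be infinite-dimensional. In both main cases $\overline X\ne X$.
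In the algebraic case, this is because $X$ is smaller than its second algebraic dual.
In the normed case, it is because $U$ admits a discontinuous linear functional.
Take $x_0\in\overline X\setminus X$ and a non-zero linear functional $\varphi$ on $Y$. The map
$$L(x+y)=x+x_0\varphi(y)+y$$
has the form \eqref{eq-L}, and $L(V)\ne V$. So it defines an automorphism with the required properties.

\subsection{Proof of Proposition \ref{prop-cont}}

\begin{lemma}\label{lem-cont}
Let $l$ be an injective semilinear map between complex Hilbert spaces
which induces a non-constant continuous map of the projective spaces. Then $l$ is continuous.
\end{lemma}

\begin{proof}
Choose $e_1,e_2$ with independent images.
Suppose that $v_n\to0$ and $\|lv_n\|\ge\varepsilon>0$ for all $n$.
The ray of $e_i+v_n$ tends to the ray of $e_i$.
So the distance from $le_i+lv_n$ to ${\mathbb C}\,le_i$ is $o(\|le_i+lv_n\|)$, and therefore $o(\|lv_n\|)$.
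Thus the unit vectors $lv_n/\|lv_n\|$ approach both ${\mathbb C}\,le_1$ and ${\mathbb C}\,le_2$, which is impossible.
\end{proof}

The orthocomplementation preserves the gap metric and interchanges stars and tops.
So we may assume that $f$ sends stars to stars.
Take $Y=X^\perp$ and $Y'=X'^\perp$. Let $L$ be the map given by Theorem \ref{th2}, and let $(\sigma,p,q,\lambda)$ be its datum.

The coordinates of Section 3 identify the stars and tops through $X$ homeomorphically
with the projective spaces of ${\mathbb C}\oplus Y$ and ${\mathbb C}\oplus U$, and similarly for $X'$.
On these cliques, $f$ is induced by the semilinear maps
$$(t,y)\mapsto(\sigma(t)+\lambda(u,y),\ py)\quad\mbox{and}\quad(t,u)\mapsto(\sigma(t)+\lambda(u,y),\ qu).$$
By Lemma \ref{lem-cont}, they are continuous.
Hence $\sigma$ is the identity or the conjugation, $p$ and $q$ are bounded, and $\lambda$ is separately continuous.
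The uniform boundedness principle shows that $\lambda$ is bounded, and the open mapping theorem shows that $q^{-1}$ is bounded.

Since $X$ and $X'$ are reflexive, $s$ restricts to a bounded bijection of $X$ onto $X'$.
By \eqref{eq-r}, the map $r$ is a bounded map of $Y$ into $X'$.
Therefore $L$ restricts to an invertible bounded linear or conjugate-linear operator on $H$.
By Proposition \ref{prop-ind} and its proof, this operator induces $f$.

\end{document}
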